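# Cycles of consecutive even lengths: a proof of Verstraëte's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an $n$-vertex graph with no $k$ cycles of consecutive even lengths has at most $(2k+1)(n-1)/2$ edges, with equality exactly when it is connected and all its blocks are copies of $K_{2k+1}$. This was conjectured by Verstraëte in 2016 and was known for $k\le 2$. As consequences, for every even modulus $m$, we obtain the sharp edge bound for graphs with no cycle of length $2$ modulo $m$, and we show that Thomassen's two conjectures on cycle lengths modulo $m$ hold with average degree in place of minimum degree. The main tool is a sharp edge condition for paths between two prescribed vertices. The proofs are elementary and self-contained.

## 1. Introduction

All graphs are finite and simple. Bollobás [2] proved that a linear number of edges forces cycles of all even lengths modulo $m$. Thomassen [12] conjectured that minimum degree $m+1$ suffices. He also conjectured that it forces all residues modulo $m$ in a 2-connected non-bipartite graph. Liu and Ma [9] proved both conjectures for even $m$, Chiba and Yamashita [3] completed the proof of the second, and Gao, Huo, Liu and Ma [6] proved both for all $m$. Recent refinements appear in [1, 10].

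These are minimum degree theorems. Applying them to a graph with a given number of edges requires passing to a subgraph, whose minimum degree may be only about half the original average degree. Verstraëte [14] conjectured that for consecutive even cycle lengths this loss is unnecessary: an $n$-vertex graph with no $k$ cycles of consecutive even lengths has at most $(2k+1)(n-1)/2$ edges, with equality only if every block is $K_{2k+1}$.

To our knowledge, the best previous results were as follows.

- Verstraëte showed that $4kn$ edges force $k$ such cycles [13], and later that $3kn$ edges do [14].
- Liu and Ma [9] showed that minimum degree $2k+1$ suffices. From this, Lin [8] derived that $2k(n-k-\frac12)$ edges suffice for $n\ge 2k+2$.
- The conjecture is easy for $k=1$. It was proved for $k=2$ by Gao, Li, Ma and Xie [7], and for $n\le 4k+1$ by Lin [8].

We prove the conjecture in full.

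**Theorem 1.** *Let $k\ge1$, and let $G$ have $n\ge2$ vertices and at least $(k+\frac12)(n-1)$ edges. Then $G$ contains $k$ cycles of consecutive even lengths, unless $G$ is connected and every block of $G$ is $K_{2k+1}$.*

The exceptional graphs have exactly $(k+\frac12)(n-1)$ edges and only $k-1$ even cycle lengths. By the Erdős–Gallai theorem [4], the same number of edges is the threshold for a single cycle of length at least $2k+2$. Theorem 1 contains that statement.

We derive Theorem 1 from the following result on paths.

**Theorem 2.** *Let $k\ge 1$, and let $xy$ be an edge of a 2-connected graph $G$ on $n$ vertices. If*
$$e(G)-1>(k+\tfrac12)(n-2),$$
*then $G-xy$ contains $k$ paths from $x$ to $y$ whose lengths form an arithmetic progression with difference $2$. The paths can be chosen to have the same last edge.*

This is sharp for every $k\ge2$. Copies of $K_{2k}$ glued along $xy$ give equality in the edge count, and all their $x$–$y$ paths other than $xy$ have lengths between $2$ and $2k-1$. Theorem 2 is an edge-count counterpart of [3, Theorem 2], which obtains $k$ such lengths when all vertices other than $x,y$ have degree at least $2k$.

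The proof also gives odd cycles.

**Theorem 3.** *Every 2-connected non-bipartite graph with $n$ vertices and at least $(k+\frac12)(n-1)$ edges contains $k$ cycles of consecutive odd lengths.*

Taking $k=m/2$ in Theorems 1 and 3 gives the following.

**Corollary 4.** *Let $m\ge2$ be even, and let $G$ have $n\ge2$ vertices.*

1. *If $e(G)>(m+1)(n-1)/2$, then $G$ has cycles of all even lengths modulo $m$. If $G$ is also 2-connected and non-bipartite, it has cycles of all lengths modulo $m$.*
2. *If $G$ has no cycle of length $2$ modulo $m$, then $e(G)\le (m+1)(n-1)/2$. The extremal graphs attaining this bound are exactly the connected graphs whose blocks are all $K_{m+1}$.*

Part 1 strengthens both of Thomassen's conjectures, for even $m$, from minimum degree to average degree. Part 2 was conjectured asymptotically in [7] and in this form in [1]. For odd $m$ and $n\ge 2m+1$, the corresponding extremal number is $m(n-m)$ by [1]. So the sharp edge density forcing all even lengths modulo $m$ is now known for every $m$.

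**Method.** Induction on rooted graphs, contraction of the neighbourhood of a root, and the use of 4-cycles through a root come from the minimum degree theory [5, 9, 3, 6]. We also use Mader's edge contraction argument [11], and we grow a cycle along triangles as in [10].

There are two further ingredients. First, requiring a common last edge allows us to contract edges at $y$ without disturbing differences of lengths. Second, we remove just two vertices of a 4-cycle through $x$ and count the lost edges exactly. If induction never applies after such a removal, we obtain a neighbourhood inequality (Claim 4) strong enough to construct all $k$ paths directly.

## 2. Notation and two lemmas

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Let $e(X)$ be the number of edges inside $X$, and let $\rho(X)$ be the number of edges with at least one end in $X$. Write $N_X(v)=N(v)\cap X$, $d_X(v)=|N_X(v)|$ and $r_+=\max(r,0)$. The number of vertices of $G$ is $|G|$.

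Isolated vertices are not counted as blocks, so each block is an edge or is 2-connected. We use two standard facts. The blocks $H$ of $G$ satisfy $\sum_H(|H|-1)\le |G|-1$. If $G$ has no even cycle, each block is an edge or an odd cycle.

A **$k$-family** from $s$ to $t$ is a set of $k$ paths from $s$ to $t$ with lengths $r,r+2,\dots,r+2k-2$ for some $r$. In a $k$-family from a set $S$ to $t$, the first vertices may vary within $S$. A family is **pinned** if its paths have the same last edge. An $i$-family from $s$ to $t$ and a $j$-family from $t$ to $u$ that meet only in $t$ can be concatenated to give an $(i+j-1)$-family. The result is pinned if the second family is.

For a partition of $N(X)$ into sets $S$ and $T$, put
$$\begin{aligned}\mu(X;S,T)&=e(X)+|X\cap N(S)|+|X\cap N(T)|\\&=\rho(X)-\sum_{u\in X}\big((d_S(u)-1)_++(d_T(u)-1)_+\big).\end{aligned}$$

**Lemma 5.** *Let $G$ be 2-connected, let $G[X]$ be connected, and let $N(X)$ be partitioned into nonempty sets $S,T$. Assume that Theorem 2 holds for graphs on $|X|+2$ vertices. If $j\ge 1$ and $\mu(X;S,T)>(j+\frac12)|X|$, then for some $t\in T$ there is a pinned $j$-family from $S$ to $t$ whose paths have nonempty interiors contained in $X$.*

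*Proof.* Add to $G[X]$ two adjacent vertices $s^*,t^*$. Join $s^*$ to $X\cap N(S)$ and $t^*$ to $X\cap N(T)$. The new graph remains connected on deleting $s^*$ or $t^*$. It also remains connected on deleting $u\in X$, since every component of $G[X]-u$ has a neighbour in $S\cup T$. Thus it is 2-connected, and it has $\mu(X;S,T)+1$ edges.

Theorem 2 gives a pinned $j$-family from $s^*$ to $t^*$ with common last edge $ut^*$, where $u\in X$. Replace $t^*$ by one fixed neighbour of $u$ in $T$. On each path, replace $s^*$ by a vertex of $S$ adjacent to the second vertex. ∎

**Lemma 6.** *Let $h\ge1$. Suppose the vertices of a graph are partitioned into $Z$ and $P$, and every vertex of $Z$ has degree at least $h+|P|/2$. If $Z_0\subseteq Z$ and $|Z_0|\ge h/2$, then some path on $h$ vertices starts in $Z_0$.*

*Proof.* We use induction on $h$, the case $h=1$ being trivial. If some $z\in Z_0$ has at least $(h-1)/2$ neighbours in $Z$, delete $z$ and apply induction with $N_Z(z)$ in place of $Z_0$. Then prepend $z$.

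Otherwise every vertex of $Z_0$ has more than $(|P|+h)/2$ neighbours in $P$. Hence $|N_P(z)\cap N_P(z')|>h$ for all $z,z'\in Z_0$. Take distinct $z_1,\dots,z_r\in Z_0$ with $r=\lceil h/2\rceil$. We can greedily choose distinct $p_i\in P$ so that $z_1p_1z_2p_2\cdots z_rp_r$ is a path. ∎

## 3. Proof of Theorem 2

Take a counterexample $(G,x,y,k)$ with $n$ as small as possible, over all $k$. Since $xy$ lies in a cycle, $k\ge2$. Put
$$c=k+\tfrac12,\quad D=V(G)\setminus\{x,y\},\quad A=N_D(x),\quad B=N_D(y),\quad U=D\setminus A.$$
Let $\beta$ be the indicator function of $B$. The hypothesis is $e(G)-1>c|D|$. Call a pinned $k$-family from $x$ to $y$ in $G-xy$ a **solution**; by assumption there is none.

By minimality, Lemma 5 is available whenever $X$ is a proper subset of $D$. Applying Theorem 2 to $H+st$ also gives the following.

**(I)** *If $H$ is 2-connected, $|H|<n$, $j\ge1$ and $e(H)-1>(j+\frac12)(|H|-2)$, then for any distinct $s,t\in V(H)$ there is a pinned $j$-family from $s$ to $t$ in $H-st$.*

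### 3.1. Basic structure

**Claim 1.**

1. *$\rho(X)>c|X|$ for every nonempty $X\subseteq D$.*
2. *$G$ is 3-connected.*
3. *Every vertex of $B$ has at least $k$ neighbours in $B\cup\{x\}$.*

*Proof.* (1) Otherwise $G'=G-X$ satisfies $e(G')-1>c(|G'|-2)$. Some block $H$ of $G'$ satisfies the same inequality. Indeed, if every block had at most $c(|H|-1)-(c-1)$ edges, summing would give $e(G')\le c(|G'|-2)+1$.

This block is not a single edge, so it is 2-connected. By Menger's theorem, $G$ has disjoint paths, possibly trivial, from $x$ and $y$ to $H$, meeting $H$ only in their respective ends $s$ and $t$. Together with (I), they give a solution.

(2) By (1), vertices of $D$ have degree at least $3$, so $n\ge4$. Suppose $\{s,t\}$ is a cut. Since $xy$ is an edge, some component $X$ of $G-\{s,t\}$ contains neither $x$ nor $y$. Take two disjoint paths from $\{x,y\}$ to $\{s,t\}$, say from $x$ to $s$ and from $y$ to $t$. They avoid $X$. As $\mu(X;\{s\},\{t\})=\rho(X)>c|X|$, Lemma 5 and these two paths give a solution.

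(3) Suppose $b\in B$ and $y$ have at most $k-1$ common neighbours. Contract $yb$ to a vertex $y^*$ and remove parallel edges. The resulting graph is 2-connected by (2), and it has lost one vertex and at most $k$ edges. By minimality it has a pinned $k$-family from $x$ to $y^*$, with last edge $uy^*$ for some $u\ne x$. Replace this edge in every path by $uy$ if $uy\in E(G)$, and by $uby$ otherwise. This gives a solution. ∎

**Claim 2.** *One of the following holds.*

- **Case I.** *$G[A]$ has maximum degree at most $1$, and there is a nonempty $A_0\subseteq A$ such that every $a\in A_0$ has at least $k-\beta(a)$ neighbours $u\in U$ with $d_{A_0}(u)\ge2$.*
- **Case II.** *$G[A]$ has a component with at least three vertices.*

*Proof.* Let $X$ be a component of $G[U]$. Then $N(X)\subseteq A\cup\{y\}$ and $|N(X)|\ge2$. Take a shortest path in $G-x$ from $y$ to $N(X)$, and let $t$ be its end; thus $t=y$ if $y\in N(X)$. Put $S=N(X)\setminus\{t\}\subseteq A$. The path avoids $X\cup S$.

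A pinned $k$-family from $S$ to $t$ through $X$ would extend to a solution. So Lemma 5 gives
$$e(X)+|X\cap N(A)|+|X\cap B|\le\mu(X;S,\{t\})\le c|X|.$$
The first inequality is an equality if $t=y$, and otherwise holds because $X\cap B=\emptyset$.

Sum over $X$ and subtract from
$$|A|+e(A)+|A\cap B|+\sum_{u\in U}d_A(u)+e(U)+|U\cap B|=e(G)-1>c|D|.$$
With $f(S)=|S\cap B|+\sum_{u\in U}(d_S(u)-1)_+$ for $S\subseteq A$, we obtain
$$|A|+e(A)+f(A)>c|A|.$$

If Case II fails, then $e(A)\le|A|/2$, so $f(A)>(k-1)|A|$. Choose a minimal $A_0\subseteq A$ with $f(A_0)>(k-1)|A_0|$. It is nonempty, and $f(A_0)-f(A_0\setminus\{a\})\ge k$ for every $a\in A_0$. This is Case I. ∎

Call $(a,w)$ a **corner** if $a\in A$, $w\in N_D(a)$ and $d_A(w)\ge2$. Equivalently, $G-y$ has a 4-cycle $xawa'x$. In either case of Claim 2 a corner exists.

Given such a 4-cycle, take a shortest path from $y$ to $\{a,a'\}$ in $G-\{x,w\}$, ending at $a$, say. Together with $xa$ and $xa'wa$, it gives a pinned 2-family from $x$ to $y$. **Hence $k\ge3$.**

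**Claim 3.** *$G[D]-w$ is connected for every $w\in D$.*

*Proof.* Suppose $X_1,X_2$ are distinct components. By 3-connectivity, $N(X_i)=\{x,y,w\}$. Deleting one of $x,y$ leaves a 2-connected graph in which more than $(c-1)|X_i|$ edges meet $X_i$, by Claim 1.

Lemma 5 in $G-y$ gives a $(k-1)$-family from $x$ to $w$ through $X_1$. Lemma 5 in $G-x$ gives a pinned $(k-1)$-family from $w$ to $y$ through $X_2$. Since $2k-3\ge k$, concatenating them gives a solution. ∎

### 3.2. The corner inequality

Put $\varepsilon=0$ if $k=3$, and $\varepsilon=1$ if $k\ge4$.

**Claim 4.** *Every corner $(a,w)$ satisfies*
$$d_A(a)+|N_U(a)\cap N(w)|\ \ge\ 2k-\beta(a)-\beta(w)+\varepsilon\,\big|U\setminus(N(a)\cup N(w))\big|.$$

*Proof.* Let $A'=N_A(w)\setminus\{a\}$, which is nonempty. Obtain $F$ from $G$ by deleting $a$, $w$ and all edges from $x$ to $A\setminus A'$. Thus $N_F(x)=A'\cup\{y\}$ and $|F|=|D|$.

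Let $M$ be the block of $F$ containing $xy$. Then
$$e(M)-1\le(c-1)(|M|-2).\tag{1}$$
Otherwise (I) gives a pinned $(k-1)$-family from $x$ to $y$ in $M-xy$. Its longest path starts with an edge $xa'$, where $a'\in A'$. Replacing this edge by $xawa'$ supplies the last path of a solution.

Call a block $H\ne M$ of $F$ **heavy** if $e(H)>(c-1)(|H|-1)$. A heavy block is 2-connected, and by (I) it has a pinned $(k-1)$-family from any of its vertices to any other.

*Step A: no heavy block contains $y$.*

Suppose a heavy block $H$ contains $y$. Then $x\notin V(H)$, and $H-y$ lies in a component $X$ of $G[D\setminus\{a,w\}]$. We have $X\cap A'=\emptyset$. Otherwise $F-y$ would contain a path from $x$ to $H-y$, and this path together with $xy$ would extend $H$ to a larger 2-connected subgraph of $F$.

By Claim 3, $a$ has a neighbour in $X$. A path from $a$ to $H-y$ through $X$, followed by paths in $H$, gives a pinned $(k-1)$-family from $a$ to $y$ with interior in $X$. Concatenating the two paths $xa$ and $xa'wa$, where $a'\in A'$, with this family gives a solution.

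*Step B: if $k\ge4$, there is no heavy block.*

Suppose $H$ is heavy, so $y\notin V(H)$. Since $G-w$ is 2-connected, it has two paths $R_1,R_2$ from $y$ to $H$ that share only $y$ and meet $H$ only in their last vertices. Choose them with minimum total length. Since $H$ is a block of $F$, the union $R_1\cup R_2$ is not contained in $F$. It therefore contains $x$ or $a$.

Let $s_i$ be the successor of $y$ on $R_i$. Then $s_1,s_2$ are the only neighbours of $y$ in $H\cup R_1\cup R_2$. Indeed, a later neighbour on $R_i$ would give a shortcut. A neighbour in $H$ outside both paths would, by minimality, force both paths to be single edges, and these edges would lie in $F$.

Up to symmetry there are two possibilities.

- If $x\in V(R_1)$, then $x=s_1$. Put $B'=B$ and $R=R_1-y$.
- If neither path contains $x$ and $a\in V(R_1)$, put $B'=B\setminus\{a\}$. Let $R$ consist of $xa$ followed by the part of $R_1$ from $a$ to $H$.

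In both cases $R$, $H$ and $R_2-y$ give a $(k-1)$-family $\mathcal P$ from $x$ to $s_2$ in $G-y$. It meets $B'$ only in $s_2$.

Let $J$ be the component of $G[B']$ containing $s_2$. By Claim 1(3), $J$ has minimum degree at least $k-2\ge2$. Moreover, a vertex can have degree exactly $2$ in $J$ only in the second possibility above, and only if it is adjacent to both $x$ and $a$.

Suppose $J$ has a cycle of even length $2r$. Follow a shortest path in $J$ from $s_2$ to this cycle. Continue along either of the two arcs of lengths $r-1$ and $r+1$ to a common vertex $b$, and then along $by$. This is a pinned 2-family from $s_2$ to $y$, and with $\mathcal P$ it gives a solution.

So every block of $J$ is an edge or an odd cycle. Either $J$ is a cycle, or it has at least two end-blocks, all of which are cycles. In either case it has adjacent vertices $b,b'\ne s_2$ of degree $2$. Both are adjacent to $x$ and $a$, and all paths of $\mathcal P$ begin with $xa$. Replacing $xa$ by $xbb'a$ in the longest path extends $\mathcal P$ to a $k$-family. Appending $s_2y$ gives a solution. This completes Step B.

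*Step C: the inequality for $k\ge4$.*

Summing over the blocks of $F$, using (1) and Step B, gives $e(F)-1\le(c-1)(|D|-2)$. Hence $e(G)-e(F)>|D|+2k-1$.

The deleted edges consist of:

- $|A|-|A'|$ edges at $x$;
- $d_D(a)+d_D(w)-1=d_D(a)+|A'|+d_U(w)$ edges inside $D$;
- $\beta(a)+\beta(w)$ edges at $y$.

Therefore
$$d_A(a)+d_U(a)+d_U(w)+\beta(a)+\beta(w)\ge|U|+2k.$$
By inclusion–exclusion, this is the required inequality.

*Step D: the inequality for $k=3$.*

Let $L=N_D(a)\cap(A\cup N(w))$, so that $|L|$ is the left side of the required inequality. Let $F_0$ be the union of the blocks of $F$ containing $y$, and let $D_0=V(F_0)\setminus\{x,y\}$. Then $F_0$ is an induced subgraph of $F$. By (1) and Step A,
$$e(F_0)-1\le(c-1)|D_0|.\tag{2}$$

Let $X$ be a component of $F-V(F_0)$. In $F$, the set $X$ has at most one neighbour, and that neighbour is not $y$. We claim that, in $G$,
$$\rho(X)\le c|X|+|X\cap L|.\tag{3}$$
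Suppose that (3) fails.

Assume first that $X$ has a neighbour $v\in D_0$. Then $X\cap A'=\emptyset$ and $N(X)\subseteq\{v,x,a,w\}$. Each vertex of $X$ has at most two neighbours in $\{x,a,w\}$, and lies in $L$ if it has two. Thus
$$\mu(X;\{v\},N(X)\setminus\{v\})\ge\rho(X)-|X\cap L|>c|X|.$$
Lemma 5 gives a $k$-family through $X$ between $v$ and a fixed $t\in\{x,a,w\}$. Join $x$ to $t$ along $xaw$, and join $v$ to $y$ in $F_0-x$. This gives a solution, which is pinned because $v\neq y$.

Otherwise $N(X)=\{x,a,w\}$, by 3-connectivity. Every common neighbour of $x$ and $a$ in $X$ lies in $L$, so $\mu(X;\{w\},\{x,a\})>c|X|$. Lemma 5 gives a $k$-family through $X$ between $w$ and a fixed $t\in\{x,a\}$. Join $x$ to $t$ along $xa$, and join $w$ to $y$ by a path in $G-\{x,a\}$, which necessarily avoids $X$. Again we have a solution. This proves (3).

It remains to count the edges of $G$ that neither lie in $F_0$ nor meet such a set $X$. For $u\in D_0$, at most one of $ux,uw$ belongs to $E(G)\setminus E(F)$. So $u$ meets at most two edges of $E(G)\setminus E(F)$, and lies in $L$ if it meets two. The other edges are $xa$, $aw$, the $\beta(a)+\beta(w)$ edges from $\{a,w\}$ to $y$, and possibly $xw$. The last is present exactly when $w\in L$. Adding these to (2) and (3) gives
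$$c|D|<e(G)-1\le c(|D|-2)+|L|+2+\beta(a)+\beta(w).$$
Thus $|L|>2k-1-\beta(a)-\beta(w)$, as required. ∎

### 3.3. Constructing the paths

In Case I, take $A_0$ from Claim 2. In Case II, let $K$ be a component of $G[A]$ with at least three vertices, and take $A_0=V(K)$. There is one exception: if $k=3$ and $K$ is a star, let $A_0$ be its set of leaves.

Let $Q$ be a shortest path from $y$ to $A_0$ in $G-x$. In the exceptional case, delete the centre of the star before choosing $Q$; a path still exists by 3-connectivity. Let $v\in A_0$ be the end of $Q$, and put $U^*=U\setminus V(Q)$.

Of the vertices of $Q-v$, only the predecessor of $v$ can have a neighbour in $A_0$. Hence
$$\beta(a)+|N_U(a)\setminus U^*|\le1\qquad(a\in A_0).\tag{4}$$
By Claim 4, every corner $(a,w)$ with $a\in A_0$ therefore satisfies
$$|N_{U^*}(a)\cap N(w)|\ge2k-2-d_A(a)+\varepsilon\,|U^*\setminus(N(a)\cup N(w))|.\tag{5}$$
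If $k\ge4$ and $N_{U^*}(a)\subseteq W\subseteq U^*$, then also counting the neighbours of $w$ in $W\setminus N(a)$ gives
$$d_W(w)\ge 2k-2-d_A(a)+|W\setminus N(a)|.\tag{6}$$

We will find $x$–$v$ paths of lengths $1,3,\dots,2k-1$. They will use only $x$, vertices of $U^*$, and vertices of $A_0$ (in Case I) or $K$ (in Case II). They therefore meet $Q$ only in $v$, and appending $Q$ gives a solution.

**Case I.** Put
$$Z=\{u\in U^*:d_{A_0}(u)\ge2\},\qquad P=\{u\in U^*:d_{A_0}(u)=1\},\qquad Z_0=Z\cap N(v).$$
By Claim 2 and (4), $|Z_0|\ge k-1$. If $z\in Z$ and $a\in N_{A_0}(z)$, then $(a,z)$ is a corner and $d_A(a)\le1$.

Suppose $k=3$. Choose $z\in Z_0$ and $a\in N_{A_0}(z)\setminus\{v\}$. By (5), $z$ has at least three common neighbours in $U^*$ with each of $a$ and $v$. So for suitable distinct $u,u'\in U^*$, the paths $xv$, $xazv$ and $xauzu'v$ have lengths $1,3,5$.

Suppose $k\ge4$, and put $h=2k-3$. Distinct vertices of $A_0$ have disjoint neighbourhoods in $P$. Thus each $z\in Z$ has a neighbour $a\in A_0$ with $|P\setminus N(a)|\ge|P|/2$. By (6), $d_{Z\cup P}(z)\ge h+|P|/2$. Lemma 6 gives a path $z_1\cdots z_h$ in $G[Z\cup P]$ with $z_1\in Z_0$.

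Fix $1\le i\le h$. If $z_i$ has a neighbour $a\in A_0\setminus\{v\}$, take the path $xaz_i\cdots z_1v$. Otherwise $z_i$ is adjacent to $v$, and we take $xaz_1\cdots z_iv$ with $a\in N_{A_0}(z_1)\setminus\{v\}$. Either path has length $i+2$. Together with $xv$, these give the lengths $1,3,4,\dots,2k-1$.

**Case II.** Let $v=v_0,v_1,\dots,v_p$ be a longest path in $K$ starting at $v$. Put
$$w=v_{p-1},\qquad I=N_A(w)\setminus\{v_0,\dots,v_{p-1}\}.$$
If $p=1$, then $K$ is a star with centre $v$. In all cases, therefore, $d_A(w)\ge2$. The set $I$ contains $v_p$. Each $a\in I$ is the end of a longest path from $v$ in $K$, so $d_A(a)\le p$.

The paths $xv_i\cdots v_0$ have all lengths from $1$ to $p+1$. So we may assume that
$$h:=2k-2-p\ge1.$$

Suppose $k=3$. By the choice of $A_0$, we have $p\in\{2,3\}$ and $a:=v_p\in A_0$. By (5), $a$ and $w$ have a common neighbour $z\in U^*$. If $p=3$, then $xazwv_1v$ has length $5$. If $p=2$, then (5) for the corner $(a,z)$ gives a common neighbour $u\in U^*$ of $a$ and $z$, and $xauzwv$ has length $5$. In both cases we have the lengths $1,3,5$.

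Now suppose $k\ge4$. It suffices to find, for each $1\le i\le h$, an $x$–$w$ path of length $i+2$ with interior in $I\cup U^*$. Continuing along $v_{p-1}\cdots v_0$ then gives all lengths from $p+2$ to $p+h+1=2k-1$.

*Subcase $I=\{a\}$.* Here also $d_A(w)\le p$. Put
$$W=N_{U^*}(a)\cup N_{U^*}(w),\qquad Z=N_{U^*}(a)\cap N(w),\qquad P=W\setminus Z.$$
By (5), $|Z|\ge h$. For $z\in Z$, both $(a,z)$ and $(w,z)$ are corners. Since $|W\setminus N(a)|+|W\setminus N(w)|=|P|$, inequality (6) gives $d_W(z)\ge h+|P|/2$.

By Lemma 6, $G[W]$ has a path $z_1\cdots z_h$ with $z_1\in Z$. If $z_i$ is adjacent to $a$, use $xaz_i\cdots z_1w$. Otherwise $z_i$ is adjacent to $w$, and we use $xaz_1\cdots z_iw$.

*Subcase $|I|\ge2$.* For $a\in I$, let $P_a$ be the set of vertices of $U^*$ whose only neighbour in $A$ is $a$. Choose distinct $a,a'\in I$ with $|P_a|\le|P_{a'}|$. Put
$$P=P_a\cup P_{a'},\qquad Z=N_{U^*}(a)\setminus P_a,\qquad Z_0=N_{U^*}(a)\cap N(w)\subseteq Z.$$
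By (5), $|Z_0|\ge h$. For $z\in Z$, the pair $(a,z)$ is a corner, and (6) gives
$$d_{Z\cup P}(z)\ge h+|P_{a'}|\ge h+|P|/2.$$
By Lemma 6, $G[Z\cup P]$ has a path $z_1\cdots z_h$ with $z_1\in Z_0$. Each $z_i$ has a neighbour $a_i\in\{a,a'\}$, and we use $xa_iz_i\cdots z_1w$.

In every case we have found a solution. This contradiction proves Theorem 2. ∎

## 4. From paths to cycles

Lemma 5 now holds unconditionally. Fix $k\ge2$ and keep the notation $c=k+\frac12$.

Call a graph $H$ **critical** if $|H|\ge2$ and $e(H)\ge c(|H|-1)$, but no proper induced subgraph has both properties. Any graph with both properties has a critical induced subgraph. Summing over blocks shows that a critical graph is 2-connected. By minimality, it also satisfies
$$\rho(X)>c|X|\quad\text{whenever }1\le|X|\le|H|-2.\tag{7}$$

**Lemma 7.** *A non-bipartite critical graph $H\neq K_{2k+1}$ contains $k$ cycles of consecutive even lengths and $k$ cycles of consecutive odd lengths.*

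*Proof.* Suppose not. Then the following holds.

$(\ast)$ No two distinct vertices of an odd cycle $C$ are joined by a $k$-family whose paths have nonempty interiors outside $C$.

Indeed, closing such a family along each of the two arcs of $C$ would give both parities.

*Suppose first that $H$ has a triangle.* We show that every edge $yz$ of a triangle $xyz$ lies in at least $2k-1$ triangles. Otherwise $y$ and $z$ have at most $2k-3$ common neighbours besides $x$. Summing over the components $X$ of $H-\{x,y,z\}$ gives
$$\sum_X\rho(X)=e(H)-3\ge c(|H|-3)+2k-2.$$
So some component $X$ satisfies $\rho(X)-|X\cap N(y)\cap N(z)|>c|X|$. If $x\in N(X)$, apply Lemma 5 with $S=\{x\}$ and $T=N(X)\setminus\{x\}$. Otherwise apply it with $S=\{y\}$ and $T=\{z\}$. Either outcome contradicts $(\ast)$.

Start with a triangle. Repeatedly replace an edge of the current cycle by a path of length two through a vertex outside that cycle. Every edge of every cycle obtained lies in a triangle.

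If we reach length $2k+2$, then $H$ has all cycle lengths from $3$ to $2k+2$, a contradiction. So the process stops at a cycle with at most $2k+1$ vertices. The ends of each of its edges have at least $2k-1$ common neighbours, all on the cycle. Hence its vertices induce $K_{2k+1}$, and criticality gives $H=K_{2k+1}$, again a contradiction.

*Suppose now that $H$ is triangle-free.* Let $C$ be a shortest odd cycle. It is induced and has length at least $5$. By its minimality, any two neighbours on $C$ of an outside vertex are joined by an arc of length $2$. Since $C$ is odd and not a triangle, an outside vertex therefore has at most two neighbours on $C$.

By (7), $H$ has minimum degree at least $3$, so $H-V(C)$ has a component $X$. There is no $v\in N(X)$ such that every vertex of $X$ has at most one neighbour in $V(C)\setminus\{v\}$. For such a $v$ we would have $\mu(X;\{v\},N(X)\setminus\{v\})=\rho(X)>c|X|$, and Lemma 5 would contradict $(\ast)$.

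Consequently, $C$ has consecutive vertices $u^-,u,u^+$ for which
$$Y=X\cap N(u^-)\cap N(u^+)$$
is nonempty. Also, $X$ has a neighbour in $C'=V(C)\setminus\{u^-,u,u^+\}$, since otherwise we could take $v=u^-$.

Form a graph $F$ by adding adjacent vertices $s,t$ to $H[X]$, joining $s$ to $Y$ and $t$ to $X\cap N(C')$. Every vertex of $X$ with two neighbours on $C$ is adjacent to $s$ or $t$. Therefore
$$e(F)-1\ge\rho(X)-|X|>(c-1)|X|.$$

We claim that $F$ is 2-connected. Both $F-s$ and $F-t$ are connected, so otherwise there are $v\in X$ and a component $X'$ of $F-v$ containing neither $s$ nor $t$. In $H$ we have $v\in N(X')\subseteq\{v,u^-,u,u^+\}$, and every vertex of $X'$ has at most one neighbour on $C$. By (7) and Lemma 5, there is a $k$-family through $X'$ from $v$ to a fixed vertex of $\{u^-,u,u^+\}$. There is also a path from $v$ to $C'$ through $X$, and it avoids $X'$. Together they contradict $(\ast)$.

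Apply Theorem 2 to $F$ with $k-1$ in place of $k$. Because the resulting family is pinned, we obtain a $(k-1)$-family in $H$ from $Y$ to one fixed vertex $t_0\in C'$, with all other vertices in $X$.

Let $\alpha^+$ and $\alpha^-$ be the distances from $t_0$ to $u^+$ and $u^-$ along the path $C-u$. Their sum $|C|-2$ is odd. A member of the family starting at $z\in Y$ can be closed into a cycle by following $C-u$ from $t_0$ to $u^+$, and then using either $u^+z$ or $u^+uu^-z$. This adds $\alpha^++1$ or $\alpha^++3$ to its length, and so gives $k$ cycle lengths in arithmetic progression with difference $2$. Going round the other way adds $\alpha^-+1$ or $\alpha^-+3$, and gives $k$ such lengths of the opposite parity. This is a contradiction. ∎

**Proof of Theorem 1.** Suppose $G$ has no $k$ cycles of consecutive even lengths. We show that every block $G_0$ with $e(G_0)\ge(k+\frac12)(|G_0|-1)$ is $K_{2k+1}$. For $k=1$ this holds because every block is an edge or an odd cycle.

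Let $k\ge2$, and let $H$ be a critical induced subgraph of $G_0$. Note that
$$e(H)-1>c(|H|-2).\tag{8}$$
If $H$ were bipartite, Theorem 2 applied to any edge would give $k$ cycles of consecutive even lengths. So $H=K_{2k+1}$ by Lemma 7.

If $G_0\ne H$, then 2-connectivity gives a path of some length $r\ge2$ with distinct ends in $H$ and interior outside $H$. Closing it inside $H$ gives all cycle lengths from $r+1$ to $r+2k$. These include $k$ consecutive even numbers, a contradiction. Hence $G_0=K_{2k+1}$.

Summing over blocks now gives $e(G)\le(k+\frac12)(n-1)$, with equality only if $G$ is connected and every block is $K_{2k+1}$. ∎

**Proof of Theorem 3.** The case $k=1$ is trivial. Let $k\ge2$, and let $H$ be a critical induced subgraph of the given graph $G$. If $H$ is non-bipartite, we are done by Lemma 7, or because $K_{2k+1}$ has the cycle lengths $3,5,\dots,2k+1$.

Suppose $H$ is bipartite, and let $C$ be an odd cycle of $G$. We find a path $R$ with distinct ends $s,t\in V(H)$ and interior outside $H$, whose length has the opposite parity to the $s$–$t$ paths in $H$.

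If $C$ meets $H$ in at least two vertices, these vertices cut $C$ into segments. Since $C$ is odd, one segment has the required parity. Otherwise, join $C$ to $H$ by two disjoint paths, one of them trivial if $C$ meets $H$. The two arcs of $C$ complete them to paths of different parities with the same ends, and one of these is $R$.

By (8) and Theorem 2 applied to $H+st$, there is a $k$-family from $s$ to $t$ in $H$. Closing it with $R$ gives $k$ cycles of consecutive odd lengths. ∎

## References

1. Y. Bai, A. Grzesik, B. Li and M. Prorok, Cycle lengths in graphs of given minimum degree, arXiv:2511.03085.
2. B. Bollobás, Cycles modulo $k$, *Bull. London Math. Soc.* 9 (1977), 97–98.
3. S. Chiba and T. Yamashita, Minimum degree conditions for the existence of cycles of all lengths modulo $k$ in graphs, arXiv:1904.03818.
4. P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.
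5. G. Fan, Distribution of cycle lengths in graphs, *J. Combin. Theory Ser. B* 84 (2002), 187–202.
6. J. Gao, Q. Huo, C.-H. Liu and J. Ma, A unified proof of conjectures on cycle lengths in graphs, *Int. Math. Res. Not.* (2022); arXiv:1904.08126.
7. J. Gao, B. Li, J. Ma and T. Xie, On two cycles of consecutive even lengths, *J. Graph Theory* 106 (2024), 225–238.
8. J. Lin, Size conditions for admissible or consecutive even cycles in graphs, arXiv:2603.27975.
9. C.-H. Liu and J. Ma, Cycle lengths and minimum degree of graphs, *J. Combin. Theory Ser. B* 128 (2018), 66–95.
10. Y. Luo, J. Ma and Z. Zhao, Dean's conjecture and cycles modulo $k$, arXiv:2601.13552.
11. W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, *Math. Ann.* 174 (1967), 265–268.
12. C. Thomassen, Graph decomposition with applications to subdivisions and path systems modulo $k$, *J. Graph Theory* 7 (1983), 261–271.
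13. J. Verstraëte, On arithmetic progressions of cycle lengths in graphs, *Combin. Probab. Comput.* 9 (2000), 369–373.
14. J. Verstraëte, Extremal problems for cycles in graphs, in *Recent Trends in Combinatorics*, Springer, 2016, 83–116.
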